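\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ps}{\mathbf{P}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title[Complete intersections with defect]{Nodal complete intersections of odd dimension with defect}
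\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nodal complete intersection of dimension $2m-1\geq 3$ and multidegree $(d_1,\dots,d_c)$ which has defect, but no induced defect, has at least $\sum_{i_1\leq\dots\leq i_m}(d_{i_1}-1)\cdots(d_{i_m}-1)$ nodes, provided that $\sum (d_i-1)\geq (2m)^{4m+4}$. The bound is sharp, and it is attained only if the variety contains an $m$-dimensional linear space. For each $m$ the condition excludes finitely many multidegrees, and we show that for $m\geq 6$ some multidegrees must be excluded.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $m\geq 2$ and $2\leq d_1\leq\dots\leq d_c$, and let $X=V(f_1,\dots,f_c)$ be a complex projective nodal complete intersection of dimension $n=2m-1$ and multidegree $(d_1,\dots,d_c)$. One says that $X$ has \emph{defect} if $h^{n+1}(X)>h^{n-1}(X)$. We ask how many nodes are needed for this to happen.

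For hypersurfaces of degree $d$ in $\Ps^4$ the answer is $(d-1)^2$, by work of Cheltsov \cite{ChelFac}. Kosta \cite{Kosta} found a lower bound for threefolds in $\Ps^5$. Cynk and Rams \cite{CR} considered threefolds of any codimension, under a nondegeneracy condition. They obtained the bound $\sum_{i\leq j}(d_i-1)(d_j-1)$, with exceptions for at most four quadrics, when the defect comes from a smooth complete intersection surface. Kloosterman \cite{Klo} proved the same bound for threefolds without induced defect, assuming that $c=2$ or $d_1+\dots+d_{c-1}<d_c$.

The question in arbitrary odd dimension was raised in \cite{KloNod}. It is shown there that for hypersurfaces the bound $(d-1)^m$ follows from the Eisenbud--Green--Harris conjecture. A proof of that conjecture was recently announced in \cite{EGH}; we do not use it. We know of no earlier sharp bound with $m\geq 3$ and $c\geq 2$.

Following \cite{Klo}, we say that $X$ has \emph{induced defect} if a general hyperplane section of $X':=V(f_1,\dots,f_{c-1})$ has defect. In \cite{Klo} this has to be excluded for every choice of the equations, whereas one choice suffices for us. In particular our results apply whenever $X'$ has isolated singularities, as is the case in \cite{CR}. Put
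\[ e_i=d_i-1,\qquad E=\sum_{i=1}^c e_i,\qquad s_r=s_r(e_1,\dots,e_c)=\sum_{i_1\leq\dots\leq i_r}e_{i_1}\cdots e_{i_r}.\]
We extend the bound of \cite{Klo} to every odd dimension, with no condition on $c$ or on the ratios of the degrees.

\begin{theorem}\label{thmMain}
Suppose that $X$ has defect, but no induced defect, and that $E\geq(2m)^{4m+4}$. Then $X$ has at least $s_m$ nodes. If it has exactly $s_m$ nodes, then they all lie on an $m$-dimensional linear space contained in $X$.
\end{theorem}

The value $s_m$ is attained in every multidegree. Since the condition on $E$ does not involve $c$, it leaves out only finitely many multidegrees in each dimension. Theorem~\ref{thmMain} is the case $\delta=1$ of the next result, in which
\[ \nu(\delta):=\delta\bigl(s_m-(\delta-1)s_{m-1}\bigr).\]

\begin{theorem}\label{thmGaps}
Let $\delta$ be a positive integer with $E\geq\delta(2m)^{4m+4}$. Suppose that $X$ has defect, no induced defect, and at most $\nu(\delta)$ nodes. Then $X$ contains an $m$-dimensional subvariety of some degree $\delta'\leq\delta$ which passes through at least $\nu(\delta')$ nodes.
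\end{theorem}

So if such an $X$ contains no $m$-dimensional subvariety of degree less than $\delta$, then it needs $\nu(\delta)$ nodes to have defect. This is sharp for every $\delta<d_1$ in the given range (Example~\ref{exSharp}). The case $\delta=2$ is an analogue for complete intersections of the Ciliberto--Di Gennaro conjecture discussed in \cite{KloNod}.

We can also dispense with all nondegeneracy conditions. Let $\mu(d_1,\dots,d_c)$ be the least number of nodes on any $n$-dimensional nodal complete intersection of multidegree $(d_1,\dots,d_c)$ with defect.

\begin{theorem}\label{thmMin}
If $c\geq 2$ and $E\geq(2m)^{4m+4}$, then
\[ \mu(d_1,\dots,d_c)=\min\{s_m,\ d_c\,\mu(d_1,\dots,d_{c-1})\}.\]
If $c\geq1$ and $d_1>(2m)^{4m+4}$, then
\begin{equation}\label{eqMin}
\mu(d_1,\dots,d_c)=\min_{1\leq j\leq c}\ s_m(e_1,\dots,e_j)\,d_{j+1}\cdots d_c.
\end{equation}
\end{theorem}

One might hope that Theorem~\ref{thmMain} holds for all multidegrees. This is false, even under a much stronger nondegeneracy condition.

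\begin{theorem}\label{thmCounter}
Let $d\geq 2$ and $m\geq 2d^2-2$. There is a nodal complete intersection of dimension $2m-1$ and multidegree $(d,d,d)$ with defect and with fewer than $s_m$ nodes, such that $V(f_1)$ and $V(f_1,f_2)$ have at most isolated singularities for every choice of the equations.
\end{theorem}

The first such example is an intersection of three quadrics in $\Ps^{14}$ with $26$ nodes, while $s_6=28$. The constant $(2m)^{4m+4}$ has not been optimized, and we do not determine the exceptional multidegrees. In particular we do not recover the theorem of \cite{Klo} for threefolds of small degree. Whether \eqref{eqMin} holds for all $m$ and all multidegrees is not settled here.

The proof starts from the Cayley trick, as in \cite{Klo}: defect forces the nodes to impose dependent conditions on a linear system on a projective bundle. Where \cite{Klo} goes on to estimate Hilbert functions, we cut down log canonical centres, in the manner of Angehrn--Siu \cite{AS} and Helmke \cite{Hel}. (Vanishing theorems were applied to nodal threefolds by Cheltsov \cite{ChelNod}.) If there are few nodes, then a $\Q$-divisor of small degree has a centre of dimension at most $m$ through one of them. Unless $X$ contains an $m$-dimensional subvariety of small degree, the equations of $X$ cut this centre down far enough to separate one node from the others, which is impossible. An intersection number then gives the sharp count of nodes on the subvariety.

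Section~\ref{secLC} contains what we need on log canonical centres. Section~\ref{secNod} describes the defect by local homology classes. In Section~\ref{secCay} we use the Cayley trick to study dependent sets of nodes and to count nodes on a subvariety. Section~\ref{secInd} deals with induced defect. Theorems~\ref{thmMain} and~\ref{thmGaps} are proved in Section~\ref{secMain}, and Theorems~\ref{thmMin} and~\ref{thmCounter} in Section~\ref{secEx}.

\section{Log canonical centres}\label{secLC}
Subvarieties are reduced and irreducible, and lc means log canonical. Let $D$ be an effective $\Q$-divisor on $\Ps^N$ which is lc at a point $z$. If some lc centre of $D$ passes through $z$, then one of these centres is contained in all the others \cite[Proposition 1.5]{Kaw}. We denote it by $W_z(D)$. If there is no such centre, we put $W_z(D)=\Ps^N$.

The first lemma goes back to Helmke \cite{Hel}.

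\begin{lemma}\label{lemHel}
If $D'$ is effective and $D+D'$ is lc at $z$, then $\mult_zD'\leq\dim W_z(D)$.
\end{lemma}
\begin{proof}
Let $r=\dim W_z(D)$. It suffices to find a divisor over $\Ps^N$ with centre $z$ and log discrepancy at most $r$ with respect to $D$. This is clear if $r=0$ or $r=N$. Otherwise take, on a log resolution, a divisor of log discrepancy zero which dominates $W_z(D)$. Blow up a component of its fibre over a general point $x\in W_z(D)$. The new divisor has centre $x$ and log discrepancy $r$. The claim follows, because on a smooth variety the minimal log discrepancy at closed points is lower semicontinuous \cite[Theorem 0.3]{EMY}.
\end{proof}

\begin{definition}
Let $Z\subset\Ps^N$ be finite and nonempty. A sequence $B_1,\dots,B_s$ of effective $\Q$-divisors is \emph{admissible for $Z$} if $\mult_zB_\alpha\geq1$ for all $\alpha$ and all $z\in Z$. Put $D_0=0$ and $D_\alpha=D_{\alpha-1}+\tau_\alpha B_\alpha$, where $\tau_\alpha\geq0$ is the largest number for which $D_\alpha$ is lc at one or more points of $Z$. We call $D_s=\sum\tau_\alpha B_\alpha$ the \emph{associated divisor}.
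\end{definition}

The $\tau_\alpha$ are rational, and they do not change when further divisors are appended to the sequence. If $B_\alpha$ has integer coefficients, then $\tau_\alpha\leq1$.

\begin{lemma}\label{lemCut}
Let $z\in Z$ be any point at which $D_s$ is lc, and put $W_\alpha=W_z(D_\alpha)$. Then
\begin{enumerate}
\item $W_\alpha\subset W_{\alpha-1}\cap B_\alpha$;
\item if $\tau_\alpha>0$, then $\dim W_\alpha<\dim W_{\alpha-1}$;
\item $\sum_{\beta>\alpha}\tau_\beta\mult_zB_\beta\leq\dim W_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $D_\alpha$ is lc at $z$, so an lc centre of $D_{\alpha-1}$ through $z$ is also an lc centre of $D_\alpha$. For $\epsilon>0$ the divisor $D_\alpha+\epsilon B_\alpha$ is not lc at $z$, so $B_\alpha$ contains an lc centre of $D_\alpha$ through $z$. This proves (1). If $W_{\alpha-1}\subset B_\alpha$, then $D_\alpha$ can be lc at $z$ only if $\tau_\alpha=0$. This proves (2). Part (3) is Lemma~\ref{lemHel}.
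\end{proof}

The error term in the next statement does not grow with $N$. This is what makes our results uniform in $c$.

\begin{proposition}\label{prpStart}
Let $N\geq 2m$, and let $\rho$ be a real number with $\sqrt\rho\geq2\log N$. Let $Z\subset\Ps^N$ be a nonempty set of at most $\rho^{m+1}$ points. Then there is an admissible sequence $\cB(Z)$ for $Z$ such that
\begin{enumerate}
\item the associated divisor has degree less than $N-m+(4m+3)\rho$;
\item the intersection of the members of $\cB(Z)$ has dimension at most $m$, and each of its $m$-dimensional components has degree at most $(m+1)\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $B_N,B_{N-1},\dots,B_m$, in this order. Write $T_N=\Ps^N$ and $T_j=B_N\cap\dots\cap B_{j+1}$. Fix rational numbers $\beta_{m+1}>\dots>\beta_N$ with $\beta_j$ slightly larger than $\rho^{(m+1)/j}$.

Let $j>m$ and suppose that $T_j$ has pure dimension $j$. Choose a linear projection to $\Ps^j$ whose centre misses $T_j$. Since $\beta_j^j>\#Z$, for large and divisible $t$ there is a hypersurface of degree $t\beta_j$ in $\Ps^j$ with multiplicity at least $t$ at the image of each point of $Z$. Let $B_j$ be $1/t$ times the cone over it. Every component of $T_j$ dominates $\Ps^j$, so $T_{j-1}$ has pure dimension $j-1$.

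A general projection to $\Ps^{m+1}$ maps each component of $T_m$ onto a hypersurface of the same degree. Put $a=\lfloor(m+1)\rho\rfloor$. As $\binom{a+m+1}{m+1}>\rho^{m+1}$, the image of $Z$ lies on a hypersurface of degree $a$. Let $B_m$ be the cone over it. Then (2) holds.

Let $\tau_j$ be the coefficient of $B_j$ in the associated divisor. Lemma~\ref{lemCut} gives $\tau_{m+1}+\dots+\tau_j\leq\dim T_j=j$. Summation by parts yields
\[ \sum_{j=m+1}^N\tau_j\beta_j\leq m\beta_{m+1}+\sum_{j=m+1}^N\beta_j=N-m+m\beta_{m+1}+\sum_{j=m+1}^N(\beta_j-1).\]
For $m+1\leq j\leq 2m+1$ we have $\rho^{(m+1)/j}-1<\rho$. For $j\geq2m+2$, Bernoulli's inequality gives $\rho^{(m+1)/j}-1\leq(2m+2)\sqrt\rho/j$, and these terms add up to at most $(2m+2)\sqrt\rho\log N\leq(m+1)\rho$. So if the $\beta_j$ are close enough to $\rho^{(m+1)/j}$, the right hand side is less than $N-m+(3m+2)\rho$. Finally $\tau_m\deg B_m\leq(m+1)\rho$, and (1) follows.
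\end{proof}

We also use the following classical property of the B\'ezoutian.

\begin{lemma}\label{lemBez}
Let $g_1,\dots,g_N$ be forms on $\Ps^N$ vanishing on a finite set $Z$, and let $q\in Z$ be an isolated point of $V(g_1,\dots,g_N)$. Then some form of degree $\sum(\deg g_i-1)$ vanishes on $Z\setminus\{q\}$, but not at $q$.
\end{lemma}
\begin{proof}
In an affine chart containing $Z$, write $g_i(x')-g_i(x)=\sum_jb_{ij}(x,x')(x'_j-x_j)$ with $\deg b_{ij}<\deg g_i$. Put $\Delta=\det(b_{ij})$, and let $A=\cO_{\Ps^N,q}/(g_1,\dots,g_N)$, in the variables $x'$. For $z\in Z$, Cramer's rule gives $\Delta(z,x')(x'_j-z_j)=0$ in $A$ for all $j$. Hence $\Delta(z,x')=0$ in $A$ if $z\neq q$. On the other hand, $\Delta(q,x')$ generates the socle of the Artinian complete intersection $A$ \cite[Corollary 2.3.10]{BH}. Choose a linear functional $\lambda$ on $A$ which is nonzero on the socle, and homogenize the polynomial $x\mapsto\lambda(\Delta(x,x'))$.
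\end{proof}

\section{Nodal complete intersections}\label{secNod}
\begin{notation}
From now on $X$, $X'$, $e_i$, $E$ and $s_r$ are as in the introduction. We put $N=n+c$ and $k=N-m=m+c-1$, so that $X\subset\Ps^N$; if $c=1$, then $X'=\Ps^N$. We write $\Sigma$ for the set of nodes of $X$, and $E_j=e_1+\dots+e_j$. Homology has rational coefficients.
\end{notation}

At a node $p$ there is, up to a scalar, a unique relation $\sum y_l\,df_l(p)=0$. The \emph{index} $i(p)$ is the largest $l$ with $y_l\neq0$. So $i(p)\leq j$ holds exactly when the Jacobian matrix of $f_1,\dots,f_j$ drops rank at $p$.

Let $i=i(p)$ and dehomogenize near $p$. By the Morse lemma, the $f_l$ with $l\neq i$ can be completed to local analytic coordinates on $\Ps^N$ by functions $u_1,\dots,u_m,v_1,\dots,v_m$ such that
\begin{equation}\label{eqLoc}
f_i=\sum_{a=1}^mu_av_a+\sum_{l\neq i}g_lf_l
\end{equation}
for some holomorphic $g_l$. Let $\Pi_p\subset X$ be the germ given by $v=0$. The link of $p$ is the unit tangent bundle of $S^{2m-1}$, and $\Pi_p$ meets it in a section. Hence $H_{2m}(X,X\setminus\{p\})$ is one-dimensional, with basis $[\Pi_p]$.

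\begin{definition}
For $\gamma\in H_{2m}(X)$ we write $n_p(\gamma)[\Pi_p]$ for the image of $\gamma$ in $H_{2m}(X,X\setminus\{p\})$, and we put $Z(\gamma)=\{p\in\Sigma\mid n_p(\gamma)\neq0\}$.
\end{definition}

\begin{lemma}\label{lemDef}
$X$ has defect if and only if $Z(\gamma)\neq\emptyset$ for some $\gamma$.
\end{lemma}
\begin{proof}
By the Lefschetz theorem $h^{2m-2}(X)=1$. So we have to show that the classes with $Z(\gamma)=\emptyset$ form a line. A linear section missing $\Sigma$ gives a nonzero class of this kind. Conversely, every such class comes from the complement $X^\circ$ of small balls around the nodes. Up to homotopy, the inclusion $X^\circ\to X$ factors through a nearby smooth complete intersection, and the latter has $h^{2m}=1$.
\end{proof}

\section{The Cayley trick}\label{secCay}
Let $\cE=\bigoplus\cO(e_i)$, and let $\pi:P\to\Ps^N$ be the bundle of one-dimensional quotients of $\cE$. It has dimension $2k$. Denote by $\xi$ the tautological class and by $H$ the pullback of the hyperplane class. For $t\geq0$ the sections of $t\xi+bH$ are those of $S^t\cE(b)$. The fibre coordinate $y_i$ is a section of $\xi-e_iH$. Let $Y\subset P$ be defined by the section $F=\sum y_if_i$ of $\xi+H$. From $K_P=-c\xi+(E-N-1)H$ we get
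\begin{equation}\label{eqAdj}
K_P+kY=(m-1)\xi+(E-m-1)H.
\end{equation}

For $w\in\C^{N+1}$ the directional derivative $\partial_wF=\sum y_i\partial_wf_i$ is a section of $\xi$. The singular locus of $Y$ is cut out on $\pi^{-1}(X)$ by these sections. It consists of one point $\hat p$ above each node $p$, given by the relation between the $df_l(p)$. In the chart $y_{i(p)}=1$, equation \eqref{eqLoc} gives
\begin{equation}\label{eqLocY}
F=\sum_{a=1}^m u_av_a+\sum_{l\neq i(p)}(y_l+g_l)f_l.
\end{equation}
So $\hat p$ is a node of $Y$, and the $\partial_wF$ generate the maximal ideal of $\hat p$ on $\pi^{-1}(X)$.

\begin{definition}
Let $Z\subset\Sigma$. A section of a line bundle on $P$ \emph{separates} the point $p\in Z$ if it is nonzero at $\hat p$ and vanishes at $\hat z$ for all other $z\in Z$. For an integer $\kappa\geq0$, we call $Z$ \emph{$\kappa$-dependent} if it is nonempty and no section of $(m-1)\xi+(E-m-1-\kappa)H$ separates a point of $Z$.
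\end{definition}

Suppose that $Z$ is $\kappa$-dependent, that $0\leq t\leq m-1$, and that a section of $t\xi+bH$ separates $p\in Z$. We may multiply it by $y_{i(p)}^{m-1-t}$ and by linear forms not vanishing at $p$. Therefore
\begin{equation}\label{eqTrade}
b>E-m-1-\kappa+(m-1-t)e_{i(p)}.
\end{equation}

The next statement is one half of the defect formula of \cite[Section 4]{Klo}, which builds on \cite{Dim}. We give a proof, because we need to know which nodes are involved.

\begin{proposition}\label{prpRel}
If $Z(\gamma)$ is nonempty, then it is $0$-dependent.
\end{proposition}
\begin{proof}
Pull $\gamma$ back to the $\Ps^{c-1}$-bundle $\pi^{-1}(X)\subset Y$. This gives a class in $H_{2k}(Y)$ whose local class at $\hat p$ is $n_p(\gamma)[\pi^{-1}\Pi_p]$. By \eqref{eqLocY} there are coordinates $u,v\in\C^k$ at $\hat p$ with $F=u\cdot v$ and $\pi^{-1}\Pi_p=\{v=0\}$. Let $\sigma_p$ be the sphere $\{v=0,\ |u|=\epsilon\}$. The exact sequence of the pair $(Y,Y\setminus Y_{\sing})$ shows that $\sum n_p(\gamma)\sigma_p=0$ in $H_{2k-1}(Y\setminus Y_{\sing})$. Passing to tubes, we get $\sum n_p(\gamma)\Theta_p=0$ in $H_{2k}(P\setminus Y)$, where
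\[ \Theta_p=\{(u,t\bar u): |u|=\epsilon,\ |t|=\epsilon\}.\]

A section $G$ of \eqref{eqAdj} defines a holomorphic $2k$-form $G/F^k$ on $P\setminus Y$. Near $\hat p$ it equals $G_p(u,v)\,du\wedge dv/(u\cdot v)^k$. Rescaling $(u,v)$ shows that its integral over $\Theta_p$ is $G_p(0)$ times
\[ \int_{\Theta_p}\frac{du\wedge dv}{(u\cdot v)^k}=\pm\int_{|t|=\epsilon}\frac{dt}{t}\int_{|u|=\epsilon}|u|^{-2k}\,du\wedge\sum_{a=1}^k(-1)^a\bar u_a\bigwedge_{b\neq a}d\bar u_b .\]
This constant is nonzero by the Bochner--Martinelli formula. Hence we have $\sum\pm n_p(\gamma)G_p(0)=0$, and $G$ cannot separate a point of $Z(\gamma)$.
\end{proof}

Next we show that a dependent set forces divisors with small lc centres to have large degree. The device of a complex whose homology has small support goes back to \cite{GLP}.

\begin{proposition}\label{prpSep}
Let $Z$ be $\kappa$-dependent and let $0\leq t\leq m-1$. Let $D$ be an effective $\Q$-divisor on $\Ps^N$, and let $Z^*$ be the set of points of $Z$ at which $D$ is lc. Suppose that $W_z(D)\subset X$ and $\dim W_z(D)\leq t$ for all $z\in Z^*$. Then for every $p\in Z^*$ we have
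\[ \deg D\geq k+E-\kappa+(m-1-t)e_{i(p)}.\]
\end{proposition}
\begin{proof}
By \eqref{eqTrade} it suffices to show that for every integer $b>\deg D-N-1$ some section of $S^t\cE(b)$ separates $p$.

Let $T=\bigcup_{z\in Z^*}W_z(D)$, and let $G$ be a general hypersurface of large degree containing $T$. For rational $0<\eta\ll\epsilon\ll1$ consider the multiplier ideals
\[ \cJ=\cJ((1-\eta)D+\epsilon G)\ \subset\ \cJ'=\cJ((1-\eta)D).\]
The ideal $\cJ'$ is trivial at the points of $Z^*$ and nontrivial at the other points of $Z$. The ideal $\cJ$ is nontrivial at all points of $Z$. By Bertini's theorem the two ideals agree outside $T$. So $\cG=\cJ'/\cJ$ is supported on $T$ and surjects onto $\cO_{Z^*}$. By Nadel vanishing \cite[Theorem 9.4.8]{Laz}, the sheaves $\cJ(b')$ and $\cJ'(b')$ have no higher cohomology for $b'\geq b$. The same then holds for $\cG(b')$.

Let $\phi:\cO^{N+1}\to\cE$ be the Jacobian matrix and let $\cM$ be its cokernel. Consider the Koszul complex with terms
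\[ K_a=\textstyle\bigwedge^a\cO^{N+1}\otimes S^{t-a}\cE\otimes\cG(b),\qquad 0\leq a\leq t,\]
and let $\cH_a$ be its homology sheaves. We have $\cH_0=S^t\cM\otimes\cG(b)$. Where $\phi$ is surjective, the complex is locally split and exact except at $K_t$. Since $T\subset X$, the sheaves $\cH_a$ with $a<t$ are supported on $\Sigma$. The support of $\cH_t$ has dimension at most $t$. In all cases, therefore, $\cH_0$ has finite support and $H^{a+1}(\cH_a)=0$ for all $a$.

It follows that the map $\mathbf H^0(K_\bullet)\to H^0(\cH_0)$ from hypercohomology is onto. The $K_a$ have no higher cohomology, so $H^0(K_0)\to\mathbf H^0(K_\bullet)$ is onto as well. Hence each of the maps
\[ H^0(S^t\cE\otimes\cJ'(b))\to H^0(K_0)\to H^0(\cH_0)\to\bigoplus_{z\in Z^*}S^t\cM(b)\otimes\C(z)\]
is surjective. The fibre $\cM\otimes\C(z)$ is the fibre of $\xi$ at $\hat z$, so the composition is evaluation at the points $\hat z$. Sections in the first space vanish on $Z\setminus Z^*$. Thus one of them separates $p$.
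\end{proof}

The last result of this section holds in every multidegree, and $V$ may have arbitrary singularities. For smooth complete intersection surfaces in threefolds the nodes were counted in \cite{CR}.

\begin{proposition}\label{prpCount}
Let $V\subset X$ be a subvariety of dimension $m$ and degree $\delta$.
\begin{enumerate}
\item A form of degree $b$ which is not identically zero on $V$ vanishes at no more than $b\delta s_{m-1}$ points of $\Sigma\cap V$.
\item At least $\nu(\delta)$ nodes of $X$ lie on $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
The variety $\hat V=\pi^{-1}(V)$ has dimension $k$, and
\[ \xi^k\cdot\hat V=\delta s_m,\qquad \xi^{k-1}H\cdot\hat V=\delta s_{m-1}.\]
Choose general $w_1,\dots,w_k\in\C^{N+1}$, and let $\Gamma\subset\hat V$ be the common zero set of the $\partial_{w_a}F$. It is finite, and it contains $\hat p$ for every $p\in\Sigma\cap V$. At these points the $\partial_{w_a}F$ are general combinations of generators of the maximal ideal, so they generate a reduction of it. At the other points of $\Gamma$ the intersection is transversal, by Bertini's theorem. So the intersection multiplicity at every $q\in\Gamma$ equals $\mult_q\hat V$, and
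\begin{equation}\label{eqTotal}
\sum_{q\in\Gamma}\mult_q\hat V=\delta s_m.
\end{equation}
Let $\Psi$ be a form of degree $b$ not vanishing on $V$. Together with $k-1$ general combinations of the $\partial_{w_a}F$ it cuts out a finite subset of $\hat V$. Each local intersection multiplicity is at least the multiplicity of $\hat V$. Hence
\begin{equation}\label{eqPart}
\sum_{q\in\Gamma,\ \Psi(q)=0}\mult_q\hat V\leq b\delta s_{m-1}.
\end{equation}
This proves (1).

Projection from $\langle w_1,\dots,w_{k-1}\rangle$ is a finite birational morphism from $V$ to a hypersurface $\bar V\subset\Ps^{m+1}$ of degree $\delta$. Let $\Phi$ be its equation, seen as a form on $\Ps^N$, and take $\Psi=\partial_{w_k}\Phi$. This is a nonzero form of degree $\delta-1$ on $\Ps^{m+1}$, so it does not vanish on $V$.

Let $q=(p,y)\in\Gamma$ with $\Psi(p)\neq0$. Then $\bar V$ is smooth at the image of $p$, so $V\to\bar V$ is an isomorphism near $p$. In particular $\mult_q\hat V=1$. The affine tangent space of $V$ at $p$ and $w_1,\dots,w_{k-1}$ span the hyperplane $\ker d\Phi(p)$, which does not contain $w_k$. The linear form $\sum y_l\,df_l(p)$ vanishes on this tangent space because $V\subset X$. It vanishes on $w_1,\dots,w_k$ because $q\in\Gamma$. So it is zero, which means that $p\in\Sigma$ and $q=\hat p$. By \eqref{eqTotal} and \eqref{eqPart} there are at least $\delta s_m-(\delta-1)\delta s_{m-1}$ such points $q$.
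\end{proof}

\section{Induced defect}\label{secInd}
Let $C$ be the union of the positive-dimensional components of $X'_{\sing}$.

\begin{lemma}\label{lemCurve}
The set $C$ is empty or a curve, and $C\cap X$ consists of $d_c\deg C$ nodes of $X$. If $G$ is a general hypersurface of degree $b\geq1$, then $X'\cap G$ is nodal with $b\deg C$ nodes, and $h^{2m}(X'\cap G)$ does not depend on $b$.
\end{lemma}
\begin{proof}
A point $p\in X'_{\sing}\cap V(f_c)$ is a node of $X$ of index $i<c$. Near $p$ the variety $V(f_l: l\neq i,c)$ is smooth, and $f_c$ is a coordinate on it. By the Morse lemma with a parameter, $X'$ is given in it by an equation $\sum_{a=1}^m u_av_a+g(f_c)=0$. If $g\neq0$, then $p$ is an isolated singular point of $X'$. If $g=0$, then $(X',p)\cong(X,p)\times(\C,0)$, with $f_c$ as the second projection. Every component of $C$ meets $V(f_c)$. So $C$ is a curve which meets $V(f_c)$ transversally, and $X'$ has transversal type $A_1$ at the general points of $C$. This gives the statements about nodes.

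A general $G$ is transversal to a Whitney stratification of $X'$. So there is a Gysin sequence
\[ H^{2m+1}(X'\setminus G)\to H^{2m}(X'\cap G)\to H^{2m+2}(X')\to H^{2m+2}(X'\setminus G).\]
The outer terms vanish, because $X'\setminus G$ is affine of dimension $2m$. Hence $h^{2m}(X'\cap G)=h^{2m+2}(X')$.
\end{proof}

\begin{lemma}\label{lemInd}
If $\emptyset\neq Z(\gamma)\subset C$ for some $\gamma\in H_{2m}(X)$, then $X$ has induced defect.
\end{lemma}
\begin{proof}
Let $U$ be a union of small balls around the points of $\Sigma\setminus C$. Then $\gamma$ comes from $H_{2m}(X\setminus U)$. Put $X_t=X'\cap V(f_c+tg)$, where $g$ is a general form of degree $d_c$. By the product structure of $X'$ at the points of $C\cap X$, the family $X_t\setminus U$ is topologically trivial for small $t$. So $\gamma$ moves to a class on $X_t$ whose local class at some node is nonzero. Thus a general section of $X'$ of degree $d_c$ has defect. By Lemma~\ref{lemCurve} a general hyperplane section has defect too.
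\end{proof}

The hypothesis on induced defect enters the main proof only through the following statement.

\begin{proposition}\label{prpIndex}
Suppose that $X$ has defect, but no induced defect. Let $0\leq j<c$ be such that $2mE_j\leq e_c$. Then there is an $E_j$-dependent set all of whose points have index greater than $j$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemDef}, Proposition~\ref{prpRel} and Lemma~\ref{lemInd} there is a $0$-dependent set $Z$ containing a point $q\notin C$. If $j=0$ we are done, so let $j\geq1$.

The $j\times j$ minors of the Jacobian matrix of $f_1,\dots,f_j$ have degree $E_j$. Suppose that they all vanish on $Z$. Their common zeros on $X'$ lie in $X'_{\sing}$, so $q$ is an isolated common zero. Apply Lemma~\ref{lemBez} to $f_1,\dots,f_{c-1}$ and $2m$ general linear combinations of the minors. It shows that $q$ is separated by a form of degree
\[ E-e_c+2m(E_j-1)\leq E-m-1.\]
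This contradicts \eqref{eqTrade} with $t=\kappa=0$.

So some minor $\Delta$ does not vanish on all of $Z$. The points of $Z\setminus V(\Delta)$ have index greater than $j$. If a section separates a point of this set, then its product with $\Delta$ separates a point of $Z$. Hence $Z\setminus V(\Delta)$ is $E_j$-dependent.
\end{proof}

\section{Complete intersections with few nodes}\label{secMain}
\begin{theorem}\label{thmSub}
Let $E\geq(2m)^{4m+4}$ and put $\rho=E/(2m)^4$. Suppose that $X$ has defect, no induced defect, and at most $\rho^{m+1}$ nodes. Then $X$ contains an $m$-dimensional subvariety of degree at most $(m+1)\rho$.
\end{theorem}
\begin{proof}
Assume that there is no such subvariety. We have $\rho\geq E^{m/(m+1)}\geq E^{2/3}$, $E\geq4^{12}$ and $N\leq2E$. So $\rho\geq m$ and $\sqrt\rho\geq2\log N$. Put
\[ \theta=(4m+3)\rho+m.\]
Then $\theta\leq6m\rho$, and therefore
\begin{equation}\label{eqTheta}
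(2m^3+1)\theta\leq16m^4\rho=E.
\end{equation}
For every nonempty $Z\subset\Sigma$ we have the sequence $\cB(Z)$ of Proposition~\ref{prpStart}. Its associated divisor has degree less than $k+\theta-m$. The intersection of its members has dimension at most $m$. By our assumption, this intersection meets $X$ in dimension at most $m-1$.

\smallskip
\emph{Step 1. If $Z$ is $\kappa$-dependent, then there are a point $p\in Z$ and a set $I\subset\{1,\dots,c\}$ with $\#I\leq m$ such that}
\begin{equation}\label{eqKey}
E-\kappa-\sum_{l\in I}e_l+\max(\#I-1,0)\,e_{i(p)}<\theta.
\end{equation}

Let $D$ be the divisor associated with the sequence $\cB(Z),V(f_1),\dots,V(f_c)$. Let $I$ be the set of those $l$ for which $V(f_l)$ receives a positive coefficient. If $D$ is lc at $z\in Z$, then Lemma~\ref{lemCut} shows that $W_z(D)\subset X$ and
\[ \dim W_z(D)\leq t:=\min(m-1,\ m-\#I).\]
In particular $\#I\leq m$. Moreover
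\[ \deg D<k+\theta-m+\sum_{l\in I}d_l\leq k+\theta+\sum_{l\in I}e_l.\]
Now \eqref{eqKey} follows from Proposition~\ref{prpSep}.

\smallskip
\emph{Step 2. We have $E_{c-1}<m\theta$, and there is an $E_{c-1}$-dependent set all of whose points have index $c$.}

Apply Step 1 to a $0$-dependent set. We obtain $I$ with $\#I\leq m$ and $\sum_{l\notin I}e_l<\theta$. Then $me_c>E-\theta$, so \eqref{eqTheta} gives $e_c>2m^2\theta$. In particular $c\in I$. Let $j<c$ be the number of indices $l$ with $e_l<\theta$. At most $m-1$ of them belong to $I$, so $E_j<m\theta$ and $2mE_j<e_c$. By Proposition~\ref{prpIndex} there is an $E_j$-dependent set $Z$ all of whose points have index greater than $j$.

Apply Step 1 again, now to $Z$ with $\kappa=E_j$, and call the resulting index set $I'$. We have $e_l<\theta$ for $l\leq j$ and $e_l\geq\theta$ for $l>j$. In particular $e_{i(p)}\geq\theta$. So \eqref{eqKey} gives
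\begin{align*}
\theta&>\sum_{l>j,\ l\notin I'}e_l-\sum_{l\leq j,\ l\in I'}e_l+(\#I'-1)\theta\\
&\geq(c-j-\#I')\theta+(\#I'-1)\theta=(c-j-1)\theta.
\end{align*}
Hence $j=c-1$, as required.

\smallskip
\emph{Step 3. The set $Z$ of Step 2 cannot exist.}

The variety $X'$ is smooth along $Z$. So we can choose $w_1,\dots,w_{c-1}\in\C^{N+1}$ such that $\Delta=\det(\partial_{w_a}f_l)_{a,l<c}$ has no zero on $Z$. Let $f$ be the determinant of the $c\times c$ matrix with rows
\[ (f_l,\ \partial_{w_1}f_l,\ \dots,\ \partial_{w_{c-1}}f_l),\qquad 1\leq l\leq c.\]
It has degree $E+1$. On $X'$ it equals $\pm\Delta f_c$, so $X'\cap V(f)$ coincides with $X$ near $Z$.

Let $z\in Z$, and let $\mathfrak m$ be the maximal ideal of a point of $\C^{N+1}$ above $z$. The relation between the $df_l(z)$ gives a row operation after which the last row lies in $\mathfrak m$ and its first entry lies in $\mathfrak m^2$. The first column lies in $\mathfrak m$. Hence $\mult_zV(f)\geq2$.

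Let $\Delta_1,\dots,\Delta_s$ be the nonzero maximal minors of the Jacobian matrix of $X$. They have degree $E$, and their common zero set on $X$ is $\Sigma$. Let $D$ be the divisor associated with the sequence
\[ \cB(Z),\ V(f_1),\dots,V(f_{c-1}),\ V(f),\ V(\Delta_1),\dots,V(\Delta_s).\]
Denote by $\tau$ the coefficient of $V(f)$, and by $\sigma$ the sum of the coefficients of the $V(\Delta_\alpha)$.

Let $z\in Z$ be a point at which $D$ is lc. After $\cB(Z)$ the minimal centre at $z$ has dimension at most $m$. After $V(f)$ it lies in $X$, so it has dimension at most $m-1$. At the end it is the point $z$. Lemma~\ref{lemCut}(3) gives $2\tau+\sigma\leq m$ and $\sigma\leq m-1$, whence $\tau+\sigma\leq m-\frac12$. By Lemma~\ref{lemCut}(2), at most $m$ of the $V(f_l)$ have a positive coefficient. Therefore
\[ \deg D<(k+\theta-m)+(E_{c-1}+m)+\bigl(m-\tfrac12\bigr)E+1.\]
On the other hand, Proposition~\ref{prpSep} with $t=0$ and $\kappa=E_{c-1}$ gives
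\[ \deg D\geq k+me_c=k+mE-mE_{c-1}.\]
Comparing the two bounds and using $E_{c-1}<m\theta$, we find
\[ E<2(m^2+m+1)\theta+2\leq(2m^3+1)\theta.\]
This contradicts \eqref{eqTheta}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmMain} and~\ref{thmGaps}]
Since $\nu(1)=s_m$, it suffices to prove Theorem~\ref{thmGaps}. With $\rho=E/(2m)^4$ we have
\[ \#\Sigma\leq\nu(\delta)\leq\delta E^m\leq\rho^{m+1}.\]
By Theorem~\ref{thmSub}, $X$ contains an $m$-dimensional subvariety of some degree $\delta'\leq(m+1)\rho\leq E/(2m)$. By Proposition~\ref{prpCount} it passes through at least $\nu(\delta')$ nodes. In particular $\nu(\delta')\leq\nu(\delta)$.

Every monomial in $e_1,\dots,e_c$ occurs at most $m$ times in the expansion of $s_1s_{m-1}$, so
\begin{equation}\label{eqRatio}
ms_m\geq Es_{m-1}.
\end{equation}
Hence $\nu(x+1)-\nu(x)=s_m-2xs_{m-1}$ is positive for $x<E/(2m)$. It follows that $\delta'\leq\delta$.
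\end{proof}

\section{Examples}\label{secEx}
Both families of examples come from the following construction. Let $\cX\subset\C^M$ be defined by $c$ weighted homogeneous polynomials, where all weights are positive. Let $\cS\subset\cX$ be the locus where their Jacobian matrix drops rank. Suppose that $\cS$ is irreducible of codimension $N$ in $\C^M$, and that at a general point of $\cS$ the germ of $\cX$ is the product of an $n$-dimensional node and a smooth germ.

Substitute for each coordinate a general form on $\Ps^N$ whose degree is its weight. A general section of a globally generated bundle is transversal to any given stratification of the total space. So we obtain a nodal complete intersection $X$. The preimage of $\cS$ is the reduced set of its nodes, and the nodes map to general points of $\cS$.

\begin{example}\label{exSharp}
For threefolds this example appears in \cite{CR}. Let $\cX$ be given by $Au=0$, where $A$ is a $c\times k$ matrix and $u\in\C^k$. Then $\cS=\{u=0,\ \rank A<c\}$ has codimension $k+m=N$. Where $\rank A=c-1$, the equations can be brought into the form $u_1=\dots=u_{c-1}=\sum_{i=c}^ka_iu_i=0$. So the construction applies.

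Let $1\leq\delta<d_1$. Give $u_1,\dots,u_{k-1}$ weight $1$, give $u_k$ weight $\delta$, and choose the weights of the entries of $A$ so that $X$ has multidegree $(d_1,\dots,d_c)$. Then $X$ contains $V=\{u=0\}$, a smooth hypersurface of degree $\delta$ in $\Ps^{m+1}$. The nodes are the points of $V$ where $A:\cO^{k-1}\oplus\cO(\delta-1)\to\cE$ is not surjective. By the Porteous formula there are $\nu(\delta)$ of them. This number is positive, since $s_m\geq e_1s_{m-1}$. At each node $V$ is a germ of the form $\Pi_p$, so $X$ has defect by Lemma~\ref{lemDef}. For the first $c-1$ equations the singular locus of the model has codimension $N+1$. So $X'$ is smooth, and $X$ has no induced defect.

Suppose that $X$ contains an $m$-dimensional subvariety $V'$ of degree $\delta'<\delta$. One of the $u_i$ does not vanish on $V'$, but it vanishes at all nodes. The two parts of Proposition~\ref{prpCount} give $\nu(\delta')\leq\delta\delta's_{m-1}$. So $s_m<2\delta s_{m-1}$, and $E<2m\delta$ by \eqref{eqRatio}. Hence no such $V'$ exists in the range of Theorem~\ref{thmGaps}, and that theorem is sharp.
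\end{example}

\begin{proof}[Proof of Theorem~\ref{thmMin}]
Example~\ref{exSharp} with $\delta=1$ gives $\mu(d_1,\dots,d_c)\leq s_m$. For $c\geq2$, take the cone over a nodal complete intersection of multidegree $(d_1,\dots,d_{c-1})$ with defect, and intersect it with a general hypersurface of degree $d_c$. The result is nodal, with $d_c$ times as many nodes. It has defect by Lemma~\ref{lemCurve}. So $\mu(d_1,\dots,d_c)\leq d_c\,\mu(d_1,\dots,d_{c-1})$.

Conversely, let $X$ have defect. If it has induced defect, then it has at least $d_c\deg C\geq d_c\,\mu(d_1,\dots,d_{c-1})$ nodes, by Lemma~\ref{lemCurve}. Otherwise it has at least $s_m$ nodes, by Theorem~\ref{thmMain}. This proves the recursion. A hypersurface has no induced defect, so \eqref{eqMin} follows by induction on $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCounter}]
Here $c=3$ and $N=2m+2$. Put $e=d-1$. Let $v=(a,b)$ and $v'=(a',b')$ with $a,b,a',b'\in\C^{m+1}$, and let $Q(v)=a\cdot b$. Define $\cX=V(f_1,f_2,f_3)\subset\C^{4m+4}$ by
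\[ Q(sv+tv')=s^2f_1+stf_2+t^2f_3.\]
The differential of $\sum y_if_i$ vanishes exactly where
\begin{equation}\label{eqCrit}
y_1v+y_2v'=y_2v+y_3v'=0.
\end{equation}
Hence $\cS=\{(tw,-sw): Q(w)=0\}$, which is irreducible of codimension $N$.

Using the action of $\mathrm{GL}_2$, we move a general point of $\cS$ to one with $v=0$ and $a'\neq0$. Near this point $f_3=0$ is a smooth hypersurface in the variables $v'$, and $f_2=0$ says that $v\in v'^\perp$. The equation $f_1$ is then the nondegenerate quadratic form induced by $Q$ on the $2m$-dimensional space $v'^\perp/\C v'$. So the construction applies. Giving $a,a'$ weight $1$ and $b,b'$ weight $e$, we obtain a nodal $X$ of multidegree $(d,d,d)$.

Near the same point, the closed subset $\{a\wedge a'=0\}$ of $\cX$ is given by $a\in\C a'$ and $a'\cdot b=0$. This defines a maximal isotropic subspace of $v'^\perp/\C v'$. So the preimage of this subset in $X$ is, at each node, a germ of the form $\Pi_p$. By Lemma~\ref{lemDef}, $X$ has defect as soon as it has a node.

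To count the nodes, let $\Gamma\subset\Ps^N\times\Ps^1$ be defined by $sv+tv'=0$. It is the intersection of $m+1$ general divisors of bidegree $(1,1)$ and $m+1$ general divisors of bidegree $(e,1)$. So it is a smooth connected curve with
\[ \deg\cO_\Gamma(1,0)=(m+1)de^m,\qquad\deg\cO_\Gamma(0,1)=e^{m+1}.\]
As $(v,v')$ has no zero on $\Ps^N$, the curve $\Gamma$ embeds in $\Ps^N$. On $\Gamma$ we have $(v,v')=(tw,-sw)$, and the nodes are the zeros of the section $Q(w)$ of $\cO_\Gamma(d,-2)$. Their number is
\[ \bigl((m+1)d^2-2e\bigr)e^m>0.\]
For $m\geq2d^2-2$ this is less than $\binom{m+2}{2}e^m=s_m$.

Finally, consider a pencil in the net spanned by $f_1,f_2,f_3$. At a singular point of its base locus, or of one of its members, the differential of some member $\sum y_if_i$ vanishes. We need that there are only finitely many such points, for all pencils at once. For this, substitute only $a,a'$ first. They are general linear forms, with a single common zero $o\in\Ps^N$. Write $\sum y_if_i=\alpha\cdot b+\alpha'\cdot b'$, where $\alpha=y_1a+y_2a'$ and $\alpha'=y_2a+y_3a'$. Let $R\subset\Ps^N\times\Ps^2$ be the set of pairs $(x,y)$ at which the differential of this form vanishes.

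At a pair with $(\alpha,\alpha')(x)\neq0$ the vanishing imposes $N+1$ independent linear conditions on $(b,b')$. So for general $b,b'$ this part of $R$ has dimension at most one. A component of it whose image in $\Ps^2$ lies in a line, and whose points are singular points of the base locus of that pencil, would give a curve in $X'_{\sing}$. The same holds for any other positive-dimensional singular locus of a base locus $X'$. We now rule out such a curve $C$.

By Lemma~\ref{lemCurve} the curve $C$ passes through a node $p$ of $X$, and the function $g$ in the proof of that lemma vanishes identically. After acting by $\mathrm{GL}_2$ we have $v(p)=0$, and the pencil is spanned by $f_1=Q(v)$ and $\lambda f_2+\lambda'f_3$. For general $b,b'$ the map $\Gamma\to\Ps^1$ is unramified at the nodes, so the entries of $v$ are local coordinates at $p$. In these coordinates $df_2(p)$ is the $Q$-isotropic covector dual to $v'(p)$. The condition $g=0$ implies that the smooth hypersurface $M=V(\lambda f_2+\lambda'f_3)$ is tangent to the cone $Q(v)=0$ along a smooth curve through $p$. In particular $\lambda\,df_2(p)+\lambda'\,df_3(p)$ is isotropic, say dual to the vector $r$, and the second-order part of $\lambda f_2+\lambda'f_3$ vanishes on $r$.

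These are closed conditions on the irreducible variety of choices of $(a,a',b,b')$ with a node at a fixed point $p$ and $v(p)=0$. For a general choice the entries of $v'$ have general values subject to $Q(v'(p))=0$, and general first derivatives: $v'=r_0+Lv+\cdots$ with $L$ a general matrix. Write $\langle\,,\rangle$ for the polar form of $Q$. Then $f_2=\langle v,r_0\rangle+\langle v,Lv\rangle+\cdots$, and the linear part of $f_3$ is dual to $r_1=L^Tr_0$. So exactly two pencils have $r=\lambda r_0+\lambda'r_1$ isotropic.

It remains to find one choice for which the second-order part is nonzero on $r$ in both cases. Take $b,b'$ to be linear forms times the $(e-1)$-st power of a linear form not vanishing at $p$, so that $v'=r_0+Lv$ in an affine chart. The second-order part at $r$ is then $\lambda\langle r,Lr\rangle+\lambda'Q(Lr)$. For $\lambda'=0$ this is a nonzero multiple of $\langle r_0,r_1\rangle$, which is nonzero for general $L$. For $\lambda'\neq0$, keep $r_1$ fixed and vary $L$. Then $Lr$ runs through an affine hyperplane, on which this quadratic function is not identically zero. So for general $X$ no pencil has a base locus with a curve of singular points.

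A member $V(f)$ of the net with a positive-dimensional singular locus is excluded as follows. Put $\Phi=\sum y_if_i$ with $y=(s^2,st,t^2)$, or with $y_1y_3\neq y_2^2$. In the first case $\Phi=Q(sv+tv')$, and in the second case $\Phi=\alpha\cdot b+\alpha'\cdot b'$ with $\alpha,\alpha'$ independent. So for fixed $y$, as $b,b'$ vary, $\Phi$ runs through all forms of degree $d$ vanishing on a fixed linear space $\Lambda$, which has dimension $m+1$ in the first case and is the point $o$ in the second. Such $y$ form a conic, respectively an open subset of $\Ps^2$. It therefore suffices to show that the forms with a positive-dimensional singular locus have codimension at least $2$, respectively $3$, among the forms vanishing on $\Lambda$. They form a closed cone, so it is enough to give a pencil, respectively a net, of forms vanishing on $\Lambda$ all of which have isolated singularities.

In the second case take a general net of diagonal forms $\sum c_ix_i^d$ through the point $(1:\dots:1)$, together with the term $x_0x_1^{d-1}$ allowed among the monomials. A member has at most two vanishing coefficients, and forms with a curve of singular points can only occur if two of the $c_i$ vanish. To remove these as well, note that the forms of degree $d$ with a curve of singular points form a $\mathrm{GL}_{N+1}$-stable closed cone, and that it suffices to show that this cone has codimension at least $3$ among all forms. Such a form restricts to a singular form on every hyperplane. On three general hyperplanes these conditions are independent, because the restriction to each can be changed, by a multiple of the equations of the other two, so as to remove its singular point. This gives codimension at least $3$. In the first case the same argument applies with two general hyperplanes. Indeed, $\Lambda$ meets a hyperplane in a $\Ps^m\subset\Ps^{2m+1}$, and a general form containing it is smooth. So each hyperplane defines an irreducible divisor of forms with singular restriction. These divisors are distinct for general hyperplanes, and a form with a curve of singular points lies on both.
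\end{proof}

\end{document}
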